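\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{booktabs,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\JumpSweep}{\textup{\textsc{JumpSweep}}}
\newcommand{\Sweep}{\textup{\textsc{Sweep}}}
\newcommand{\Schedule}{\textup{\textsc{Schedule}}}

\title{A Simpler Algorithm for Directed Telephone Multicast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In directed telephone multicast, a source must get a message to $k$ terminals of an $n$-vertex digraph as quickly as possible, when a vertex can forward it along only one arc per round. Kamali and Seyed-Javadi recently showed that, for each integer $\ell\ge2$, a schedule of length $O(\ell^3\log k)(\OPT+k^{1/\ell})$ can be found deterministically in time $n^{O(\ell)}$, even when the $k$ terminals may be chosen from a larger set.

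We give a short, self-contained proof of their theorem, with $\ell^2$ in place of $\ell^3$. Their recursive search for a partial solution of best density is replaced by a depth-first search with one rule: keep a branch if it lowers a potential. The potential varies linearly with the depth, and this reduces the analysis of the recursion to adding three inequalities. As a by-product, their deterministic ratio in quasi-polynomial time improves from $O(\log^4k)$ to $O(\log^3k)$.
\end{abstract}

\section{Introduction}

How fast a message can spread, if each of its holders can pass it to only one neighbour at a time, is an old question about communication networks~\cite{HHL88}. This paper concerns networks with one-way links, in which only some of the vertices need the message.

An instance of \emph{directed $k$-multicast} consists of a digraph $G=(V,E)$ on $n$ vertices, a source $s$, a set $K\subseteq V\setminus\{s\}$ of \emph{terminals} reachable from $s$, and an integer $k$ with $2\le k\le|K|$. At first the source alone is informed. A \emph{call} along an arc $(u,v)$ informs $v$, provided that $u$ was informed before the current round, and the calls of one round must be vertex-disjoint. We want a \emph{schedule} of calls that informs at least $k$ terminals, and $\OPT$ is the least number of rounds in such a schedule. The case $k=|K|$ is \emph{directed telephone multicast}.

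A reduction from Set Cover makes every ratio $o(\log k)$ NP-hard to achieve (see~\cite{KS26}), and until recently the best ratio in terms of $k$ was $\widetilde O(\sqrt k)$~\cite{EK06a,HKR26}. Kamali and Seyed-Javadi~\cite[Theorem~1.1]{KS26} broke this barrier. For every integer $\ell\ge2$, their deterministic algorithm computes a $k$-multicast schedule of length $O(\ell^3\log k)(\OPT+k^{1/\ell})$ in time $n^{O(\ell)}$. To our knowledge, theirs is the only proof of such a bound. Most of its difficulty lies in analysing a recursive greedy procedure whose prices change while it runs. We show that a more elementary procedure suffices.

\subsection{Our results}

Our algorithm, \JumpSweep, is deterministic and combinatorial. Its guarantee contains the theorem of~\cite{KS26} and saves a factor $\ell$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\ell\ge2$ be an integer. On every instance of directed $k$-multicast, and in particular of directed telephone multicast, \JumpSweep\ computes a schedule of length
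\[
  O(\ell^2\log k)\,(\OPT+k^{1/\ell})
\]
in time $n^{O(\ell)}$.
\end{restatable}

The usual choices of $\ell$ give the following ratios, which Table~\ref{tab:results} compares with the earlier ones.

\begin{corollary}\label{cor:main}
For every fixed $\epsilon\in(0,1]$, directed $k$-multicast has deterministic algorithms with
\begin{enumerate}[label=(\alph*),nosep]
\item ratio $O(k^\epsilon)$ in time $n^{O(1/\epsilon)}$;
\item ratio $O(\log^3k)$ in time $n^{O(\log k)}$;
\item ratio $O(\epsilon^{-2}\log k)$ in time $n^{O(1/\epsilon)}$, on instances with $\OPT\ge k^\epsilon$.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Setting & This paper & Previously~\cite{KS26}\\
\midrule
Length, in time $n^{O(\ell)}$ & $O(\ell^2\log k)(\OPT+k^{1/\ell})$ & $O(\ell^3\log k)(\OPT+k^{1/\ell})$\\
Ratio, in time $n^{O(1/\epsilon)}$ & $O(k^\epsilon)$ & $O(k^\epsilon)$\\
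Ratio, in time $n^{O(\log k)}$ & $O(\log^3k)$ & $O(\log^4k)$\\
Ratio when $\OPT\ge k^\epsilon$ & $O(\epsilon^{-2}\log k)$ & $O(\epsilon^{-3}\log k)$\\
\bottomrule
\end{tabular}
\caption{Deterministic guarantees on general digraphs.}
\label{tab:results}
\end{table}

\paragraph{What is simpler.} In~\cite{KS26}, a recursive call repeatedly queries all of its children, forms a candidate from every prefix of every list that they return, and selects the candidate with the best ratio of cost to coverage. The analysis~\cite[Lemma~B.5]{KS26} stops a child's list when it has covered a suitable fraction of the terminals, solves a self-referential inequality for the cost of that prefix, and treats its last member separately.

Our recursion tries each child once and either keeps or discards the result. It has no candidate lists, prefixes, densities or demands, and its state is just a set of arcs. The density lemma gives way to Lemma~\ref{lem:sweep}, whose inductive step adds three inequalities. The harmonic sum of greedy covering gives way to the observation that one product decreases. Our height reduction is a short induction that keeps the vertex set of the tree, and it is where the factor $\ell$ is saved. No result from the literature is used without proof.

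\paragraph{Limitations.} For fixed $\ell$, the gain in the bound is only a constant factor. We do not revisit the planar algorithm or the hardness results of~\cite{KS26}. When $n$ is polynomial in $k$, the randomized $O(\log^2n)$ ratio obtained there in quasi-polynomial time is better than Corollary~\ref{cor:main}(b).

\paragraph{Organization.} After an informal account in Section~\ref{sec:overview}, Section~\ref{sec:prelim} relates schedules to trees. Section~\ref{sec:main} states the height reduction and defines the algorithm, and Section~\ref{sec:open} lists two questions. All proofs are in Appendices~\ref{app:prelim} and~\ref{app:main}.

\subsection{Related work}

\paragraph{Telephone broadcast and multicast.} Ravi~\cite{Rav94} connected fast schedules with trees of small degree and diameter; Lemma~\ref{lem:ravi} is a form of his scheduling lemma. Elkin and Kortsarz obtained ratio $O(\log n)$ when all vertices of a digraph must be informed~\cite{EK05}, and schedules of length $O(\log k)\OPT+O(\sqrt k)$ for directed multicast~\cite{EK06a}. Hathcock, Kortsarz and Ravi~\cite{HKR26} extended the latter bound, up to logarithmic factors, to $k$-multicast.

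We keep the plan of Kamali and Seyed-Javadi~\cite{KS26}: compare with a shallow tree of jumps with small vertex loads, price paths by exponential weights as in online routing~\cite{AAF97}, and finish with Ravi's lemma. We also take from them the scale of the weights, the bound on how fast the cost of the comparison tree can grow, and the use of its at most $k^2$ vertices to keep $n$ out of the guarantee.

\paragraph{Directed Steiner trees.} Combining height reduction with greedy choices by density goes back to~\cite{Zel97,KP99,CCC99}. Our height reduction adapts that of Chekuri, Even and Kortsarz~\cite{CEK06}, who split the subtree of heavy vertices into paths and recurse on the light subtrees. They control total cost, whereas we count the load of each vertex. Chekuri and P\'al~\cite{CP05} and Ghuge and Nagarajan~\cite{GN22} guess budgets instead of comparing densities, and lose one additive unit in the ratio per level of recursion. The coefficient $h$ in our potential reflects the same accounting. Degree bounds can also be handled by rounding linear programs~\cite{GKL22,BLR26}, which leads to randomized guarantees that depend on $n$.

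\paragraph{Prizes minus costs.} At a single level, our rule resembles the online algorithm of Nikolakaki, Ene and Terzi~\cite{NET21}, which accepts an element if its marginal value exceeds a multiple of its cost. Harshaw, Feldman, Ward and Karbasi~\cite{HFWK19} let the balance between value and cost shift from one greedy step to the next. We shift it from one level of the recursion to the next, so as to absorb both lost prizes and rising costs. Tracking a product of a covering term and a packing term is familiar from the work of Young~\cite{You01}.

\section{Technical overview}
\label{sec:overview}

\paragraph{Schedules as trees.} It is enough to find a set $F$ of arcs that has small out-degrees and contains short paths from $s$ to $k$ terminals. The calls of an optimal schedule form such a set. By letting edges stand for paths, called jumps, we turn it into a tree $J$ of height $\eta=O(\ell)$ in which only $O(\OPT+k^{1/\ell})$ jumps leave any one vertex. A depth-first search can afford to try all sequences of $\eta$ jump endpoints, so it will meet every branch of $J$.

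\paragraph{One sweep.} Let $z(F)$ be the number of terminals still missing, and let $\Phi(F)$ be a penalty that is exponential in the out-degrees of $F$. Offer a prize $p$ for each missing terminal. Every subtree of $J$ then has a \emph{profit}: the prizes it would collect, less the current cost of its jumps. We would like the search below a vertex to lower a potential by at least the profit of the corresponding subtree.

The obstacle is that the search erodes this profit as it goes, by taking terminals and by making vertices more expensive. Induction therefore yields only the profit that is left at the end. However, the erosion is at most the decrease in $pz-\Phi$. So we give each level one more copy of $pz-\Phi$ than the level below it, and judge a branch with $h$ levels to go by
\[
  \Psi_h=2\eta\,\Phi+h\,(pz-\Phi).
\]
The extra copy refunds the erosion, and the induction closes.

\paragraph{Repeating the sweep.} At the top level the potential is $\eta(pz+\Phi)$. With the prize $p=\Phi/z$, the whole of $J$ has positive profit, so the search makes progress. For this prize, any progress lowers the product $z\Phi$. Hence $\Phi$ stays polynomial in $k$ until $z$ reaches $0$, and this bounds the out-degrees.

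\section{Preliminaries}
\label{sec:prelim}

Fix $\ell$ and put $\rho=\lceil k^{1/\ell}\rceil$, so that $2\le\rho\le k\le\rho^\ell$. Paths are directed and simple, and we identify them with their arc sets. The distance $\dist(u,v)$ counts arcs in $G$. An \emph{out-arborescence} is a rooted tree whose arcs lead from parents to children. A subtree includes its root.

\paragraph{Schedules and arborescences.} In an optimal schedule, make each informed vertex other than $s$ a child of its first caller. Choose $k$ informed terminals and let $T^*$ be the union of the paths from $s$ to them. The calls along a path take place in different rounds, and so do the calls made by one vertex. Thus $T^*$ has height and out-degree at most $\OPT$. It has at most $k$ leaves and at most $1+k\,\OPT$ vertices.

\paragraph{A schedule along a given arborescence.} In the other direction we use the following bound, proved in Appendix~\ref{app:prelim}.

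\begin{restatable}[after Ravi~\cite{Rav94}]{lemma}{lemravi}\label{lem:ravi}
Let $T$ be an out-arborescence rooted at $s$, of height at most $H$, with at most $k$ leaves and with out-degrees at most $d$, where $d\ge\rho$. Suppose that each vertex, once informed, calls its children in consecutive rounds, starting with those whose subtrees have the most leaves. Then all of $T$ is informed within $H+\ell d$ rounds.
\end{restatable}

For an arc set $F$ in which $s$ reaches at least $k$ terminals, $\Schedule(F)$ denotes this schedule along a breadth-first out-arborescence of $(V,F)$ from $s$, pruned to the paths to $k$ nearest terminals.

\paragraph{A fallback schedule.} The arborescence of $\Schedule(E)$ has height at most $\OPT$. Its out-degrees are at most $k$, since it has at most $k$ leaves. So $\Schedule(E)$ has length at most $\OPT+\ell k$, which is good enough when $\OPT\ge k$.

\section{Directed multicast on general digraphs}
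\label{sec:main}

Throughout this section, $\theta$ is a positive integer that serves as a guess for $\OPT$, and
\[
  \eta=3\ell+1,\qquad \Lambda=2\theta+\rho,\qquad q=1+\frac1{2\eta\Lambda}.
\]

\subsection{Jump arborescences and loads}

We need only a restricted form of the jump arborescences of~\cite{KS26}, in which no vertex is repeated.

\begin{definition}
A \emph{jump arborescence} of an out-arborescence $T$ is a rooted tree $J$ with the same vertices and root, such that the parent in $J$ of each non-root vertex $v$ is a proper ancestor of $v$ in $T$. The path of $T$ from that parent to $v$ is the \emph{jump} $P_v$. The \emph{load} of a vertex $x$ is the number of jumps that contain an arc leaving $x$.
\end{definition}

\subsection{Height reduction with bounded vertex loads}

The height can be made logarithmic in the number of leaves, with a bound on the loads that does not grow with the height. The lemma is used only in the analysis, and Appendix~\ref{app:hr} proves it.

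\begin{restatable}{lemma}{lemhr}\label{lem:hr}
Let $j\ge0$ be an integer, and let $T$ be an out-arborescence with at most $\rho^j$ leaves whose height and out-degrees are at most $\theta$. Then $T$ has a jump arborescence of height at most $3j+1$ in which every load is at most $\Lambda$.
\end{restatable}

\subsection{The algorithm}

\paragraph{The potentials.} For $F\subseteq E$, let $V(F)$ consist of $s$ and the ends of the arcs of $F$, and let $\deg_F(x)$ be the number of arcs of $F$ leaving $x$. The \emph{weight} of a vertex $x$ and the \emph{cost} of a path $P$ are
\[
  w_F(x)=q^{\deg_F(x)},\qquad c_F(P)=\frac1\Lambda\sum_{(x,y)\in P}w_F(x).
\]
The \emph{deficit} and the \emph{penalty} of $F$ are
\[
  z(F)=\max\{0,\;k-|K\cap V(F)|\},\qquad
  \Phi(F)=k^2+\sum_{x\in V}\bigl(w_F(x)-1\bigr).
\]
Adding arcs cannot raise the deficit, and cannot lower weights, costs or the penalty. Given a \emph{prize} $p>0$, the potential of level $h\in\{0,\dots,\eta\}$ is
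\[
  \Psi_h(F)=h\,p\,z(F)+(2\eta-h)\,\Phi(F).
\]

\paragraph{The search.} Algorithm~\ref{alg:main} is the complete algorithm. We call an iteration of the loop in \Sweep\ the \emph{trial} of $v$. It buys a cheapest short path to $v$, continues the search from there, and is undone unless $\Psi_h$ has dropped. Arguments are passed by value, so \Sweep\ always returns a superset of the set it was given. A \emph{sweep} is a call from line~\ref{line:sweep}; the values of $\theta$ and $p$ stay fixed during it.

\begin{algorithm}[ht]
\caption{Directed $k$-multicast with parameter $\ell$}
\label{alg:main}
\begin{algorithmic}[1]
\Function{Sweep}{$u,h,F$}
  \State \textbf{if} $h=0$ \textbf{then return} $F$
  \ForAll{$v\ne u$ with $\dist(u,v)\le\theta$, in a fixed order}
    \State $P\gets$ a path from $u$ to $v$ with at most $\theta$ arcs that minimizes $c_F(P)$
    \State $F'\gets\Sweep(v,\,h-1,\,F\cup P)$
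    \State \textbf{if} $\Psi_h(F')<\Psi_h(F)$ \textbf{then} $F\gets F'$
  \EndFor
  \State \Return $F$
\EndFunction
\Statex
\Function{JumpSweep}{$G,s,K,k,\ell$}
  \For{$\theta=1,\dots,k-1$}
    \State $F\gets\emptyset$
    \Repeat
      \State $p\gets\Phi(F)/z(F)$; \ $F\gets\Sweep(s,\eta,F)$\label{line:sweep}
    \Until{$z(F)=0$ or the sweep left $F$ unchanged}
    \State \textbf{if} $z(F)=0$ \textbf{then return} $\Schedule(F)$\label{line:success}
  \EndFor
  \State \Return $\Schedule(E)$\label{line:fallback}
\EndFunction
\end{algorithmic}
\end{algorithm}

Appendix~\ref{app:analysis} analyses this algorithm.

\section{Open problems}
\label{sec:open}

A polylogarithmic ratio in polynomial time, asked for in~\cite{EK06a,KS26}, remains out of reach: our search takes time exponential in its depth. A more modest question concerns the two remaining factors $\ell$ in Theorem~\ref{thm:main}. One comes from the base $q$ of the weights and the other from Lemma~\ref{lem:ravi}. Can the second be avoided by choosing the order of the calls together with the arcs?

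\appendix

\section{Proofs for the preliminaries}
\label{app:prelim}

\lemravi*

\begin{proof}
Suppose that the path from $s$ to a vertex $v$ takes the $i_1$-th child, then the $i_2$-th, and so on for $m\le H$ steps. Then $v$ is informed in round $i_1+\dots+i_m$. The subtree of an $i$-th child has at most a $1/i$ fraction of the leaves of its parent's subtree, so $i_1\cdots i_m\le k\le d^\ell$. By concavity of the logarithm, $i-1\le(d-1)\log_d i$ for $1\le i\le d$. Hence $i_1+\dots+i_m\le m+(d-1)\ell$.
\end{proof}

\section{Directed multicast on general digraphs}
\label{app:main}

\subsection{Height reduction}
\label{app:hr}

\lemhr*

\begin{proof}
We use induction on $j$. Let $r$ be the root of $T$. If $j=0$, then $T$ is a path, and we make all other vertices children of $r$. This creates at most $\theta$ jumps.

For $j\ge1$, let $C$ be the tree formed by $r$ and the vertices whose subtrees have more than $\rho^{j-1}$ leaves. The leaves of $C$ have disjoint subtrees in $T$, so there are at most $\rho$ of them. Let each non-leaf vertex of $C$ keep one arc to a child in $C$. This partitions the vertices of $C$ into at most $\rho$ paths. Each component of $T-C$ has at most $\rho^{j-1}$ leaves, and we give it a jump arborescence by induction. The remaining parents are assigned as follows.
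\begin{enumerate}[label=(\roman*),nosep]
\item The first vertex of each path, unless it is $r$, becomes a child of $r$.
\item Every other vertex of a path becomes a child of the first vertex of that path.
\item The root of each component of $T-C$ keeps its parent in $T$.
\end{enumerate}
The height is at most $3+3(j-1)+1$. The jumps of a component stay inside it, and the new jumps leave only vertices of $C$. A vertex of $C$ is left by at most $\rho$ jumps of type~(i), by at most $\theta$ of type~(ii), all from its own path, and by at most $\theta$ of type~(iii), one per child.
\end{proof}

\subsection{Analysis of the algorithm}
\label{app:analysis}

\paragraph{Profits.} For the next two lemmas, suppose that $\theta=\OPT<k$, and fix a prize $p>0$. Lemma~\ref{lem:hr} with $j=\ell$ gives a jump arborescence $J$ of $T^*$ with height at most $\eta$ and loads at most $\Lambda$. Its jumps have at most $\theta$ arcs, and it has at most $1+k(k-1)<k^2$ vertices. Let $J_u$ be the vertex set of the subtree of $u$ in $J$. The \emph{gain} and the \emph{profit} of $u$ with respect to $F\subseteq E$ are
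\[
  g_F(u)=\min\bigl\{z(F),\,|(K\cap J_u)\setminus V(F)|\bigr\},\qquad
  \pi_F(u)=p\,g_F(u)-\sum_{y\in J_u\setminus\{u\}}c_F(P_y).
\]

\begin{lemma}\label{lem:profit}
Let $F\subseteq F'\subseteq E$, and let $u$ be a vertex of $J$.
\begin{enumerate}[label=(\alph*),nosep]
\item $0\le\pi_F(u)-\pi_{F'}(u)\le p\bigl(z(F)-z(F')\bigr)+\Phi(F')-\Phi(F)$.
\item If $u\in V(F)$, then $\pi_F(u)\le\sum_v\bigl(\pi_F(v)-c_F(P_v)\bigr)$, where $v$ ranges over the children of $u$ in $J$.
\item $\pi_F(s)>p\,z(F)-\Phi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the loads are at most $\Lambda$, the total cost subtracted in $\pi_F(u)$ has the form $\sum_{x\in J_s}a_xw_F(x)$, with coefficients $a_x\in[0,1]$ that do not depend on $F$.

(a) From $F$ to $F'$, this total grows by an amount between $0$ and $\Phi(F')-\Phi(F)$. Adding arcs raises neither $g_F(u)$ nor
\[
  z(F)-g_F(u)=\max\{0,\;k-|K\cap(V(F)\cup J_u)|\}.
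\]
So the gain falls by an amount between $0$ and $z(F)-z(F')$.

(b) The sets $J_v$ partition $J_u\setminus\{u\}$, so the costs on the two sides agree. As $u\in V(F)$ and $\min\{z(F),\cdot\}$ is subadditive on nonnegative numbers, $g_F(u)\le\sum_vg_F(v)$.

(c) The set $J_s$ contains at least $k$ terminals, so $g_F(s)=z(F)$. It has fewer than $k^2$ vertices, so $\sum_{x\in J_s}w_F(x)<\Phi(F)$.
\end{proof}

\paragraph{One sweep.} The next lemma is the heart of the proof: a call lowers its potential by at least the profit that it leaves uncollected.

\begin{lemma}\label{lem:sweep}
Let $0\le h\le\eta$, and let $u\in V(F)$ be a vertex of $J$ whose subtree in $J$ has height at most $h$. Then $F^+=\Sweep(u,h,F)$ satisfies
\[
  \Psi_h(F)-\Psi_h(F^+)\ge\pi_{F^+}(u).
\]
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=0$, then $F^+=F$ and $u$ has no children, so Lemma~\ref{lem:profit}(b) gives $\pi_F(u)\le0$.

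Let $h\ge1$. No trial raises $\Psi_h$, and each child $v$ of $u$ in $J$ has a trial, because $P_v$ has at most $\theta$ arcs. By Lemma~\ref{lem:profit}(b) for $F^+$, it suffices to show that this trial lowers $\Psi_h$ by at least $\pi_{F^+}(v)-c_{F^+}(P_v)$.

Let $F_0$ be the current set when the trial starts, let $P$ be the path it chooses, and put $F_1=F_0\cup P$ and $F_2=\Sweep(v,h-1,F_1)$. Then
\begin{align}
  \Psi_{h-1}(F_0)-\Psi_{h-1}(F_1)&\ge-c_{F_0}(P_v),\label{eq:path}\\
  \Psi_{h-1}(F_1)-\Psi_{h-1}(F_2)&\ge\pi_{F_2}(v),\label{eq:ind}\\
  p\bigl(z(F_0)-z(F_2)\bigr)+\Phi(F_2)-\Phi(F_0)&\ge\pi_{F_0}(v)-\pi_{F_2}(v).\label{eq:refund}
\end{align}
For~\eqref{eq:path}, adding $P$ does not raise $z$, and it multiplies the weight of each vertex that $P$ leaves by at most $q$. So $\Psi_{h-1}$ grows by at most
\[
  2\eta\,(q-1)\sum_{(x,y)\in P}w_{F_0}(x)=c_{F_0}(P)\le c_{F_0}(P_v).
\]
Inequality~\eqref{eq:ind} is the induction hypothesis, as $v\in V(F_1)$, and~\eqref{eq:refund} is Lemma~\ref{lem:profit}(a). Since $\Psi_h=\Psi_{h-1}+pz-\Phi$, the three inequalities add up to
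\[
  \Psi_h(F_0)-\Psi_h(F_2)\ge\pi_{F_0}(v)-c_{F_0}(P_v).
\]
The right side is at least $\pi_{F^+}(v)-c_{F^+}(P_v)$, by $F_0\subseteq F^+$ and Lemma~\ref{lem:profit}(a). The trial keeps whichever of $F_0$ and $F_2$ has the smaller potential, so it lowers $\Psi_h$ by at least this much.
\end{proof}

\paragraph{Repeating the sweep.} We now allow any guess $\theta\in\{1,\dots,k-1\}$.

\begin{lemma}\label{lem:loop}
The repeat loop of \JumpSweep\ ends after at most $k$ sweeps, with a set $F$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\deg_F(x)\le8\eta\Lambda\log_2k$ for every vertex $x$;
\item every vertex of $V(F)$ is within distance $\eta\theta$ of $s$ in $(V,F)$;
\item $z(F)=0$ if $\theta=\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a sweep that changes the set, taking its deficit and penalty from $z,\Phi$ to $z',\Phi'$. It strictly lowers $\Psi_\eta=\eta(pz+\Phi)$. With $p=\Phi/z$, this says
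\[
  \frac{z'}z+\frac{\Phi'}\Phi<2.
\]
As $\Phi'\ge\Phi$, we get $z'<z$, so there are at most $k$ sweeps. We also get $\Phi'<2\Phi$ and, by the AM--GM inequality, $z'\Phi'<z\Phi$. Initially $z\Phi=k^3$, and every sweep starts with $z\ge1$, hence with $\Phi\le k^3$. The final set therefore has $q^{\deg_F(x)}\le\Phi(F)<2k^3\le k^4$. Bernoulli's inequality gives $q^{2\eta\Lambda}\ge2$, and~(a) follows.

(b) An arc of the final set was bought in a trial that was kept, together with all the trials enclosing it. The paths of these at most $\eta$ trials lie in $F$. They form a walk from $s$ that contains the arc and has at most $\eta\theta$ arcs.

(c) Let $\theta=\OPT$. If a sweep left its set $F$ unchanged, Lemmas~\ref{lem:sweep} and~\ref{lem:profit}(c) would give
\[
  0\ge\pi_F(s)>p\,z(F)-\Phi(F)=0.
\]
So the loop can end only with $z(F)=0$.
\end{proof}

\thmmain*

\begin{proof}
If line~\ref{line:fallback} is reached, then $\OPT\ge k$ by Lemma~\ref{lem:loop}(c), and the fallback schedule has length at most $\OPT+\ell k\le(\ell+1)\OPT$. Otherwise the algorithm returns in line~\ref{line:success}, at the first successful guess $\theta$. Here $\theta\le\OPT$, either because $\OPT\ge k$ or by Lemma~\ref{lem:loop}(c). By Lemma~\ref{lem:loop}(a),(b) and Lemma~\ref{lem:ravi}, the schedule has length at most
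\[
  \eta\theta+8\ell\eta\,(2\theta+\rho)\log_2k=O(\ell^2\log k)(\OPT+k^{1/\ell}).
\]

There are fewer than $k^2$ sweeps in total, each with $O(n^\eta)$ trials. A trial finds its path by $\theta$ rounds of the Bellman--Ford recurrence; as costs are positive, a cheapest walk with at most $\theta$ arcs is a path. Every weight is a power of the rational number $q$ with exponent at most $n$, so all numbers have $\mathrm{poly}(n,\log\ell)$ bits. The running time is $n^{O(\ell)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A round at most doubles the number of informed vertices, so $\OPT\ge\log_2k$, and the ratio is $O(\ell^2(\log k+k^{1/\ell}))$. Take $\ell=\lceil1/\epsilon\rceil+1$ for~(a) and $\ell=\lceil\log_2k\rceil+1$ for~(b). For~(c), the first choice gives $k^{1/\ell}\le\OPT$ in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
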